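# The ring potential of QED at finite temperature to order $\alpha^{5/2}$ in a magnetic field of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete $\alpha^{5/2}$ term of the pressure of hot QED is determined in a constant magnetic field, for any field strength and any fermion mass. It is expressed through convergent proper-time integrals containing all Landau levels. For $N$ massless flavors it is evaluated in closed form in weak and in strong fields. In a strong field the two-loop pressure tends to $-\alpha N|eB|T^2/12\pi$, although it vanishes in the lowest Landau level (LLL) approximation. The strong-field ring diagrams are then summed over all Matsubara frequencies. The result holds for any ratio of the temperature to the Schwinger photon mass and fixes the leading three-loop terms. It replaces the dilogarithmic potential found by Sadooghi and Sohrabi Anaraki.

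## I. INTRODUCTION

### A. Motivation

Symmetry restoration in the early universe is governed by the thermal effective potential [1]. The loop expansion of this potential is infrared singular. The ring diagrams that cure the singularity produce odd powers of the coupling and can change the character of a phase transition [2]. In QED without an external field, the first two such terms, of order $\alpha^{3/2}$ and $\alpha^{5/2}$, are known [3–5].

Sadooghi and Sohrabi Anaraki [6] considered the problem in a constant magnetic field. They kept the spatial momentum dependence of the one-loop polarization tensor at zero frequency. They found a $T^4\alpha^{5/2}$ term in a weak field and a dilogarithm in a strong field. Their $\alpha^{5/2}$ term is only a partial one, since the two-loop screening mass enters at the same order.

Much of the later work concerns QCD, whose two-loop quark diagram differs from that of QED by a color factor. This diagram was computed in the LLL approximation, where it vanishes in the chiral limit [7]. Resummed one-loop pressures are available in weak and strong fields [8], and the two-loop QED result is known for $T\ll m$ [9]. Two recent papers are closest to ours. Ferreira et al. [10] computed the leading hard and soft corrections to the term quadratic in $B$, at finite temperature and density. Haque [11] obtained the QCD screening mass parameter through order $g^4$ at arbitrary field. We know of no calculation of the complete $\alpha^{5/2}$ term of the pressure at $B\neq0$.

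This paper has two parts. In the first, we find that term for all $B$, $T$ and $m$, Eq. (III.6), and evaluate it in the two limits studied in [6], Eqs. (III.8) and (III.13). One ingredient, the two-loop charge susceptibility, overlaps with [10,11], and we claim no priority for it. We derive it independently and have not compared the expressions.

In the second part, we drop the restriction to zero frequency. For massless fermions in a strong field this gives the closed formula (IV.3), which includes the leading terms of order $\alpha^2$.

Section I.B isolates the odd powers of $e$. Section II treats the polarization tensor, Sect. III the two-loop diagram and the $\alpha^{5/2}$ term, and Sect. IV the strong-field resummation. Appendix A contains the weak-field two-loop sum.

### B. Technical details

We consider $N$ flavors of charge $e$ and pole mass $m$ in a field $B$ along $x_3$. We write

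$$
b=|eB|,\qquad \beta=\frac1T,\qquad c=\frac{\alpha N}{3\pi},\qquad M^2=\frac{2\alpha Nb}{\pi}=6cb .
\tag{I.1}
$$

The coupling is renormalized at the $\overline{\rm MS}$ scale $\bar\mu$. The pressure $\mathcal P$ is minus the effective potential at fixed magnetic flux, so one-particle reducible graphs are absent. Its term of order $e^n$ at fixed $b/T^2$ and $m/T$ is denoted by $\mathcal P_n$. The chemical potential $\mu$ is set to zero after differentiation.

Following the zero-field method of [5], we integrate out the fermions and the nonstatic photons. The reflection $x_4\to-x_4$ makes the remaining action even in $A_4$:

$$
\mathcal L=-\mathcal P_{\rm hard}+\tfrac12m_E^2A_4^2+\tfrac12Z_\perp(\nabla_\perp A_4)^2+\tfrac12Z_\parallel(\partial_3A_4)^2+\mathcal L_{\rm mag}+\dots
\tag{I.2}
$$

Here $\mathcal P_{\rm hard}$ is the unresummed loop expansion, which contains only even powers of $e$. A constant $A_4$ is an imaginary chemical potential. Hence $m_E^2=e^2(\chi_1+\chi_2+\dots)$, where $\chi_\ell$ is the $\ell$-loop term of $\partial_\mu^2\mathcal P_{\rm hard}$.

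A vertex with $n$ photon legs carries $e^n$, and soft momenta are of order $m_E\sim e$. The omitted terms therefore contribute as follows:

- The vertex $A_4^4$ gives $e^4(Tm_E)^2\sim e^6$.
- Quadratic terms with four derivatives give $e^2Tm_E^5\sim e^7$.
- The vertex $A_4^2F_{12}$ exists only for $B\ne0$. It first contributes at second order, giving $e^6(Tm_E)^2\sim e^8$.

The magnetostatic sector by itself has no scale and contributes nothing in dimensional regularization. Through order $e^5$, all odd powers thus come from

$$
-\frac T2\int\!\frac{d^3k}{(2\pi)^3}\ln\big(m_E^2+Z_\perp k_\perp^2+Z_\parallel k_3^2\big)=\frac{T\,m_E^3}{12\pi Z_\perp\sqrt{Z_\parallel}} .
\tag{I.3}
$$

We need $\chi_1$, $Z_\parallel$ and $Z_\perp$ at one loop, and $\chi_2$.

## II. QED IN A CONSTANT MAGNETIC FIELD AT FINITE TEMPERATURE

### A. Fermions in a magnetic field

We work in Euclidean space with $P_\parallel=(P_4,p_3)$. The Schwinger phases cancel in a loop of two propagators. The remaining part of the propagator is [12]

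$$
S(P)=\int_0^\infty\! ds\,e^{-s(m^2+P_\parallel^2)-tp_\perp^2/b}\Big[(m-i\gamma\!\cdot\! P_\parallel)(1+\Sigma t)-i\gamma\!\cdot\! p_\perp(1-t^2)\Big],
\tag{II.1}
$$

with $t=\tanh bs$ and $\Sigma=\pm i\gamma_1\gamma_2$. The fermionic Matsubara sum enters through

$$
\vartheta(\sigma)=\sqrt{4\pi\sigma}\;T\sum_{P_4}e^{-\sigma P_4^2}=\sum_{n\in\mathbb Z}(-1)^ne^{-n^2\beta^2/4\sigma}.
\tag{II.2}
$$

Since $\vartheta(0)=1$ and $\vartheta(\infty)=0$, the average $\langle f\rangle=-\int_0^\infty d\sigma\,\vartheta'f$ is normalized. Termwise integration gives

$$
\langle\sigma^a\rangle=\frac{4a}{\sqrt\pi}\,\Gamma\big(a+\tfrac12\big)\big(1-2^{-2a-1}\big)\zeta(2a+1)\,(\pi T)^{-2a}.
\tag{II.3}
$$

### B. The vacuum polarization tensor at zero frequency

The static tensor is known [13]. We rederive the required component because its finite terms matter. Let $Q=P+K$ have proper time $s'$, and put $t'=\tanh bs'$. At $K_4=0$, the Dirac trace gives $\Pi_{44}$ the numerator

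$$
4e^2N\big[(P_4^2-p_3q_3-m^2)(1+tt')-p_\perp\!\cdot q_\perp(1-t^2)(1-t'^2)\big].
$$

Set $\sigma=s+s'$, $x=s/\sigma$ and $z=b\sigma$. Then

$$
\frac{1+tt'}{t+t'}=\coth z,\qquad \frac{(1-t^2)(1-t'^2)}{(t+t')^2}=\frac1{\sinh^2z},\qquad w\equiv\frac{tt'}{t+t'}=\frac{\sinh xz\,\sinh(1-x)z}{\sinh z}.
$$

The Gaussian integrals, with $p_3$ continued to $1-2\epsilon$ dimensions, yield

$$
\Pi_{44}=\frac{e^2Nb}{4\pi^2}\int_0^\infty\! d\sigma\!\int_0^1\!dx\,e^{-E}\Big[\vartheta g'-\vartheta'g+\vartheta g\Big(x(1-x)k_3^2+\frac{wk_\perp^2}{\sinh z\cosh z}\Big)\Big].
\tag{II.4}
$$

Here $g=(\sigma\bar\mu^2e^\gamma)^\epsilon e^{-\sigma m^2}\coth z$, $E=x(1-x)\sigma k_3^2+wk_\perp^2/b$, and $\gamma$ is Euler's constant.

Integrate the first term by parts and expand in $k$, using $\int_0^1w\,dx=\frac12(\coth z-1/z)$. This gives

$$
\begin{aligned}
\chi_1&=\frac{Nb}{2\pi^2}\big\langle e^{-\sigma m^2}\coth z\big\rangle,\\
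Z_\parallel-1&=c\int^R\! d\sigma\,e^{-\sigma m^2}\,b\coth z\;(\sigma\vartheta)',\\
Z_\perp-1&=c\int^R\! d\sigma\,e^{-\sigma m^2}\Big[\frac{3b\,\vartheta}{2z^2}\frac{d(z\coth z)}{dz}+3\vartheta'\coth z\Big(\coth z-\frac1z\Big)\Big].
\end{aligned}
\tag{II.5}
$$

The last two integrands behave as $1/\sigma$ at the origin. Minimal subtraction amounts to the definition $\int^Rf=\lim_{\eta\to0}\big[\int_\eta^\infty f\,d\sigma+\ln(\eta\bar\mu^2e^\gamma)\big]$.

### C. Weak and strong magnetic fields

In this subsection $m=0$. For a weak field, define

$$
y=\frac{b^2}{(\pi T)^4},\qquad L=2\ln\frac{\bar\mu e^\gamma}{\pi T}.
$$

Expanding (II.5) in $z$ and using (II.3), we find, up to $O(y^2)$,

$$
\begin{aligned}
\chi_1&=\frac{NT^2}3\Big[1+\frac78\zeta(3)y\Big],\\
Z_\parallel-1&=c\Big[L-1-\frac{31}{32}\zeta(5)y\Big],\qquad Z_\perp-1=c\Big[L-1-\frac{31}{16}\zeta(5)y\Big].
\end{aligned}
\tag{II.6}
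$$

In a strong field we drop terms of order $e^{-\sqrt{2b}/T}$. In $Z_\parallel$, write $\coth z=1+(\coth z-1)$. The first piece is a total derivative, and in the second we may set $\vartheta=1$.

In $Z_\perp$, write $\vartheta=1+(\vartheta-1)$. The Mellin transform $\int_0^\infty dz\, z^{a-1}/\sinh^2z=2^{2-a}\Gamma(a)\zeta(a-1)$, continued in $a$, gives

$$
\frac32\int_0^\infty\! dz\,z^{\epsilon-2}\frac{d(z\coth z)}{dz}=\frac1\epsilon+\frac12-\gamma-\ln2-12\zeta'(-1)+O(\epsilon).
$$

The terms with $\vartheta-1$ and $\vartheta'$ involve only $z\gg1$. They add $-3+\frac3{2b}\langle\sigma^{-1}\rangle=-3+\pi^2T^2/b$. Therefore

$$
\chi_1=\frac{Nb}{2\pi^2},\qquad Z_\parallel=1+c\ln\frac{\bar\mu^2e^\gamma}{2b},\qquad Z_\perp=Z_\parallel-\kappa c+c\,\frac{\pi^2T^2}b,
\tag{II.7}
$$

where

$$
\kappa=\tfrac52+\gamma+12\zeta'(-1)\simeq1.092 .
\tag{II.8}
$$

We shall also need nonzero frequencies with $|K|\ll\sqrt b$. The loop with both lines in the LLL gives the Schwinger-model term $M^2e^{-k_\perp^2/2b}(\delta^\parallel_{\mu\nu}-K^\parallel_\mu K^\parallel_\nu/K_\parallel^2)$ [14]. This term is independent of $T$ [1].

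Every other loop contains a line with a gap of at least $\sqrt{2b}$, so its vacuum part is analytic at $K=0$. At order $K^2$, the symmetries allow only $F_{34}^2$, $F_{3i}^2+F_{4i}^2$ with $i=1,2$, and $F_{12}^2$. Call their coefficients, normalized to one in the free theory, $Z_\parallel$, $Z_T$ and $Z_B$. Comparison with the static tensor shows that $Z_\parallel$ is as in (II.7), and that $Z_T=Z_\perp+M^2/2b$ at $T=0$.

The Heisenberg–Euler pressure is $(Nb^2/24\pi^2)\ln b$ plus a multiple of $b^2$ [12]. Applying $B^{-1}\partial_B-\partial_B^2$ to it gives $Z_B-Z_T=-c$. The three nonzero eigenvalues of $K^2\delta_{\mu\nu}-K_\mu K_\nu+\Pi_{\mu\nu}$ are then

$$
\begin{aligned}
\lambda_1&=Z_\parallel K_\parallel^2+(Z_\parallel-\kappa c)k_\perp^2+M^2,\\
\lambda_2&=Z_TK_\parallel^2+(Z_T-c)k_\perp^2,\qquad \lambda_3=Z_TK^2,
\end{aligned}
\tag{II.9}
$$

up to $O(\alpha K^4/b)$ and a thermal part $O(\alpha T^2K^2/b)$.

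## III. QED EFFECTIVE POTENTIAL FOR $T\ne0$ AND $B\ne0$ BEYOND THE ONE-LOOP RINGS

The two-loop pressure is

$$
\mathcal P_2=\frac{e^2N}2\,T^2\!\sum_{P_4,Q_4}\int\!\frac{d^3p\,d^3q}{(2\pi)^6}\,\frac{{\rm tr}[\gamma_\mu S(P)\gamma_\mu S(Q)]}{K^2},\qquad K=Q-P .
\tag{III.1}
$$

We use $\gamma_\mu\Sigma\gamma_\mu=0$ and $\gamma_\mu\gamma_a\Sigma\gamma_\mu=2\gamma_a\Sigma$ for longitudinal $a$. The trace of the square brackets in (II.1) is then

$$
8\big[P_\parallel\!\cdot Q_\parallel(1-tt')+p_\perp\!\cdot q_\perp(1-t^2)(1-t'^2)+2m^2\big].
\tag{III.2}
$$

We regulate the photon line by $1/K^2\to\int_\delta^\infty du\,e^{-uK^2}$, which preserves gauge invariance. After Poisson summation of both frequencies, with winding numbers $n,n'$ and $j=n+n'$, all momentum integrals are Gaussian. Their determinants are

$$
\Delta=ss'+u(s+s'),\qquad \Delta_\perp=\frac{tt'}{b^2}+\frac{u(t+t')}b .
$$

The result is

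$$
\mathcal P_2^\delta=\frac{e^2N}{64\pi^4}\int_\delta^\infty\! du\int_0^\infty\! ds\,ds'\sum_{n,n'}(-1)^j\cosh(j\beta\mu)\,R_{nn'},
\tag{III.3}
$$

$$
\begin{aligned}
R_{nn'}={}&\frac1{\Delta\Delta_\perp}\exp\Big[-(s+s')m^2-\frac{\beta^2(n^2s'+n'^2s+j^2u)}{4\Delta}\Big]\\
&\times\Big\{\Big[\frac u\Delta-\frac{\beta^2(ns'+ju)(n's+ju)}{4\Delta^2}\Big](1-tt')+\frac{u(1-t^2)(1-t'^2)}{\Delta_\perp}+2m^2\Big\}.
\end{aligned}
$$

The sum is to be done before the integrals. The term $n=n'=0$ is the vacuum contribution and will be dropped.

The divergence at $s,s'\to0$ occurs only for $j=0$. It disappears when the $b=0$ integrand is subtracted, and the $b=0$ pressure can be restored from [3].

The other divergence comes from $s',u\to0$ and its mirror image. Put $\lambda=s'+u$, $x=u/\lambda$, and $f(s)=bT\sum_{P_4}e^{-s(P_4^2+m^2)}/(t\sqrt s)$. In this region the integrand is proportional to

$$
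\frac{d\lambda}{\lambda}\,dx\,ds\,\big[-xf'(s)+(2-x)m^2f(s)\big].
$$

The total derivative has no thermal part. The second term is cancelled by the counterterm $-\delta m\,\partial_m\mathcal P_0$, where the on-shell self-energy gives

$$
\delta m=\frac{\alpha m}{2\pi}\int_0^1\!dx\,(2-x)\int_{\delta/x}^\infty\frac{d\lambda}\lambda e^{-\lambda(1-x)^2m^2}=\frac{3\alpha m}{4\pi}\Big[\ln\frac1{\delta m^2}-\gamma+\frac12\Big]+o(1).
\tag{III.4}
$$

There is no infrared divergence. The full sum is exponentially small at large $s$ or $s'$, and the photon zero mode falls as $u^{-3/2}$.

Two $\mu$ derivatives remove the $j=0$ terms and leave

$$
\chi_2=\lim_{\delta\to0}\Big\{\frac{e^2N\beta^2}{64\pi^4}\int_\delta^\infty\! du\int_0^\infty\! ds\,ds'\sum_{n,n'}(-1)^jj^2R_{nn'}-\delta m\,\frac{\partial\chi_1}{\partial m}\Big\}.
\tag{III.5}
$$

Expanding (I.3), we obtain our first main result:

$$
\boxed{\;\mathcal P_3+\mathcal P_5=\frac{T(e^2\chi_1)^{3/2}}{12\pi}\Big[1+\frac{3\chi_2}{2\chi_1}-(Z_\perp-1)-\frac12(Z_\parallel-1)\Big]\;}
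\tag{III.6}
$$

With (II.5) and (III.5), this holds for every $b\ge0$, $m\ge0$ and $T>0$. The explicit term $-\frac32c\ln\bar\mu^2$ in the bracket cancels the running of $e^3$, as it must. We now set $m=0$ and take the two limits.

### A. The limit of weak magnetic field

At $b=0$ one has [3]

$$
\mathcal P_2=-\frac{e^2N}{288}\Big(5T^4+\frac{18\mu^2T^2}{\pi^2}+\frac{9\mu^4}{\pi^4}\Big).
$$

The $b^2$ term is computed in Appendix A. Together they give

$$
\chi_2=-\frac{e^2NT^2}{8\pi^2}\Big[1-\frac{196\zeta(3)-93\zeta(5)}{96}\,y+O(y^2)\Big].
\tag{III.7}
$$

Inserting (II.6) and (III.7) into (III.6), we find

$$
\frac{\mathcal P_5}{\mathcal P_3}=-\frac{9\alpha}{4\pi}\Big[1-\frac{280\zeta(3)-93\zeta(5)}{96}\,y\Big]-\frac{\alpha N}{2\pi}\Big[L-1-\frac{155}{96}\zeta(5)\,y\Big]+O(y^2).
\tag{III.8}
$$

At $y=0$ this is the known result [4,5]. For $N=1$ it then equals $-\frac\alpha{2\pi}(L+\frac72)$, whereas the truncation of [6] gives $-\frac\alpha{2\pi}$.

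### B. The limit of strong magnetic field

Let $G_\pm$ and $C$ be the integrals of $e^{-sP_\parallel^2-tp_\perp^2/b}$ over $s$, with weights $1\pm t$ and $1-t^2$. By (III.2), the trace in (III.1) is

$$
4P_\parallel\!\cdot Q_\parallel\,[G_+(P)G_-(Q)+G_-(P)G_+(Q)]+8p_\perp\!\cdot q_\perp\,C(P)C(Q).
$$

Only $G_+$ contains the LLL pole, $2e^{-p_\perp^2/b}/P_\parallel^2$. All other poles lie at $P_\parallel^2\le-2b$, and no term contains two LLL poles.

The Matsubara sums put one or two lines on shell, each weighted by its thermal distribution. Cuts of higher levels are exponentially small, so three contributions remain.

Two of them involve an LLL line. After the $p_\perp$ integration, the terms with an LLL pole are

$$
\frac{2e^2Nb}\pi\,T^2\!\sum_{P_4,K_4}\int\!\frac{dp_3\,d^3k}{(2\pi)^4}\,\frac{P_\parallel\!\cdot Q_\parallel}{P_\parallel^2K^2}\sum_{l\ge1}\frac{e^{-\xi}\,\xi^{l-1}}{(l-1)!\,(Q_\parallel^2+2lb)},\qquad \xi=\frac{k_\perp^2}{2b}.
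\tag{III.9}
$$

*(i) LLL line cut.* The vacuum $K$ integral is invariant under longitudinal rotations. It therefore equals $P_\parallel^2$ times a function regular at $P_\parallel^2=0$. The pole cancels, and this contribution vanishes.

*(ii) LLL and photon lines cut.* Now $P_\parallel\cdot Q_\parallel=P_\parallel\cdot K_\parallel$ and $Q_\parallel^2=2P_\parallel\cdot K_\parallel-k_\perp^2$. Expand in $1/b$. The first term even in $K$ is

$$
-\frac{e^2N}{\pi b}\,\frac{(P_\parallel\cdot K_\parallel)^2}{P_\parallel^2K^2}.
$$

The thermal parts of the sum-integrals of $P_4^2/P_\parallel^2$ and $p_3^2/P_\parallel^2$ are $\pm(\pi^2T^2/3+\mu^2)/4\pi$. Those of $K_4^2/K^2$ and $k_3^2/K^2$ are $-\pi^2T^4/30$ and $\pi^2T^4/90$. This contribution is therefore

$$
\frac{e^2NT^4}{90b}\Big(\frac{\pi^2T^2}3+\mu^2\Big),\qquad\text{so that}\qquad \chi_2=\frac{e^2NT^4}{45b}\Big[1+O\Big(\frac{T^2}b\Big)\Big].
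\tag{III.10}
$$

*(iii) Photon line cut.* This term is independent of $\mu$. It is the thermal part of the sum-integral of $-\Pi^{\rm vac}_{\mu\mu}/2K^2$. At $K=0$, (III.2) with its $b=0$ value subtracted gives directly

$$
\Pi^{\rm vac}_{\mu\mu}=-\frac{e^2N}{2\pi^2}\int_0^\infty\! d\sigma\Big[\frac{b^2}{\sinh^2b\sigma}-\frac1{\sigma^2}\Big]=M^2 .
\tag{III.11}
$$

More precisely, the sum of the eigenvalues (II.9) at $K^2=0$ is $M^2-(1+\kappa)ck_\perp^2$. The thermal sum-integral of $1/K^2$ is $T^2/12$. Hence the thermal two-loop pressure is

$$
\mathcal P_2=-\frac{M^2T^2}{24}+(1+\kappa)\,c\,\frac{\pi^2T^4}{90}+O\Big(\frac{\alpha T^6}b\Big).
\tag{III.12}
$$

Finally, (II.7), (III.6) and (III.10) give $\mathcal P_3=TM^3/12\pi$ and

$$
\frac{\mathcal P_5}{\mathcal P_3}=c\Big[\kappa-\frac32\ln\frac{\bar\mu^2e^\gamma}{2b}-\frac{\pi^2T^2}b\Big]+\frac{4\pi^3\alpha T^4}{15b^2}+O\Big(\frac{\alpha T^6}{b^3}\Big).
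\tag{III.13}
$$

### C. A comparison with the LLL approximation

The first term of (III.12) is $-\alpha/\pi$ times the free LLL pressure $NbT^2/12$. The exchange term thus survives in the chiral limit, contrary to the conclusion of [7].

The LLL trace does vanish at $m=0$, as (III.2) shows for $t=t'=1$. However, the integral (III.11) comes from $\sigma\sim1/b$, where the higher levels cannot be discarded. They supply the contact term that gauge invariance requires in the Schwinger model. The same statement applies to each quark flavor in QCD, with $e^2N\to g^2C_FN_c$ and $b\to|q_fB|$.

## IV. THE RING POTENTIAL IN A STRONG FIELD WITH ALL MATSUBARA FREQUENCIES

The expansion of Sect. III requires $M\ll T$. We now take $m=0$ and $T\ll\sqrt b$, and allow any value of $M/T$. We assume that $T/\sqrt b$ exceeds some fixed power of $\alpha$. This keeps us far above the exponentially small scale of magnetic catalysis [14].

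### A. Summation of the ring diagrams

The free photon gas and the rings together give

$$
-\frac T2\sum_{K_4}\int\!\frac{d^3k}{(2\pi)^3}\Big[\ln\lambda_1+\ln\lambda_2+\ln\frac{\lambda_3}{K^2}\Big].
$$

By (II.9), the last term has no thermal part. The first two describe modes with energies

$$
E_1^2=k_3^2+(1-\kappa c)k_\perp^2+M_*^2,\qquad E_2^2=k_3^2+(1-c)k_\perp^2,\qquad M_*^2=\frac{M^2}{Z_\parallel}.
\tag{IV.1}
$$

Rescaling $k_\perp$ turns each mode into an isotropic Bose gas. The pressure of one such gas is

$$
\mathcal P_{\rm B}(M)=\frac{M^2T^2}{2\pi^2}\sum_{n\ge1}\frac{K_2(nM/T)}{n^2}.
\tag{IV.2}
$$

Adding the free fermions, we obtain our second main result:

$$
\boxed{\;\mathcal P(T)-\mathcal P(0)=\frac{NbT^2}{12}+(1+c)\frac{\pi^2T^4}{90}+(1+\kappa c)\,\mathcal P_{\rm B}(M_*)+O\Big(\frac{\alpha T^2\Lambda^4}b\Big)\;}
\tag{IV.3}
$$

Here $\Lambda^2=T^2+M^2$, and the error may carry logarithms. The mass $M_*$ is simply $M$ with $\alpha$ evaluated at $\bar\mu^2=2be^{-\gamma}$. A photon gas with an anomaly-induced gap also appears in the pion phase of magnetized QCD [15].

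### B. The remaining diagrams

The error in (IV.3) follows from effective-theory power counting, of the kind used in Sect. I.B. Call a photon soft if $|K|\ll\sqrt b$. Call a fermion soft if it lies in the LLL with $|P_\parallel|\ll\sqrt b$.

Subgraphs without soft lines are independent of $T$ up to exponentially small terms. They can be expanded in the soft momenta, and so generate operators for the soft fields. Gauge invariance, chiral symmetry and boost invariance along $B$ fix the fermion kinetic term up to normalization. The number of LLL species per unit area is exactly $Nb/2\pi$. Three classes of interaction remain.

*(i) Soft fermion loops with $n\ge3$ soft photons.* The determinant of massless two-dimensional fermions is a Wess–Zumino–Witten action, whose $n$-point vertex contains $n-2$ commutators [16]. Here the generators are $e^{ik\cdot X}$, with $X$ the guiding center, and each commutator costs $(k\times k')/b$. The first contributions come from one four-leg loop and from two three-leg loops. They are of order $\alpha^2T^2\Lambda^4/b$ and $\alpha^3T^2\Lambda^2$.

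*(ii) Marginal four-fermion operators.* Boost invariance requires one right-moving and one left-moving current. The coefficient is $O(\alpha)$ and comes from hard photon exchange.

- At first order, the direct contraction vanishes at $\mu=0$, and the exchange contraction vanishes by chirality.
- At second order, one obtains a right-moving bubble times a left-moving bubble. These are independent of $T$ and proportional to $(K_4\pm ik_3)/(K_4\mp ik_3)$. Their product is constant, so its sum-integral has no thermal part.
- Third order gives $\alpha^3bT^2$.

Such an operator can also be inserted into a ring of soft photons. At soft momentum transfer its coefficient is only $O(\alpha^2)$, because one-photon exchange is then itself soft. This insertion, and those with more soft photons, contribute at most $\alpha^3bT^2$.

*(iii) Operators with more derivatives or field strengths.* These are suppressed by at least $\Lambda^2/b$. Their order-$\alpha$ contribution is contained in the two-loop diagram. By Sect. III.B, it consists of the terms already kept in (II.9), the four-derivative photon terms, and the Compton term (III.10). The last two are $O(\alpha T^2\Lambda^4/b)$. Higher orders, including two-loop corrections to the Maxwell terms, give at most $\alpha^2T^2\Lambda^2$.

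Since $\Lambda^2\ge M^2\sim\alpha b$, all these contributions lie within the error stated in (IV.3).

### C. High and low temperature

Choose $\bar\mu^2=2be^{-\gamma}$. For $M\ll T\ll\sqrt b$, the standard expansion of (IV.2) [1,3] gives

$$
\begin{aligned}
\mathcal P(T)-\mathcal P(0)={}&\frac{NbT^2}{12}+\frac{\pi^2T^4}{45}+\Big[(1+\kappa)c\,\frac{\pi^2T^4}{90}-\frac{M^2T^2}{24}\Big]+\frac{M^3T}{12\pi}\\
&+\Big[\frac{M^4}{32\pi^2}\Big(\ln\frac{Me^\gamma}{4\pi T}-\frac34\Big)-\kappa c\,\frac{M^2T^2}{24}\Big]+\kappa c\,\frac{M^3T}{12\pi}+\dots
\end{aligned}
\tag{IV.4}
$$

The terms of order $\alpha$, $\alpha^{3/2}$ and $\alpha^{5/2}$ agree with (III.12) and (III.13) to the accuracy of (IV.3). The second bracket supplies the terms of order $\alpha^2b^2$ and $\alpha^2bT^2$.

For $T\ll M$, $\mathcal P_{\rm B}$ is exponentially small. One photon polarization freezes out, and the two-loop term $-M^2T^2/24$ disappears with it.

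No dilogarithm occurs in either regime. In [6] it arises from the formula

$$
\int_0^\infty dy\,\ln\Big[1-\frac{e^{-y/x}}{y+z}\Big]=x\,{\rm Li}_2(-1/z).
$$

This is not an identity. At fixed $z>1$ and large $x$, the left side grows in magnitude like $\ln x$ and the right side like $x$.

## V. CONCLUSION

We have determined the complete $\alpha^{5/2}$ term of the QED pressure for arbitrary magnetic field and fermion mass, together with an exact representation of the two-loop term. For massless fermions, we evaluated the $\alpha^{5/2}$ term in closed form in weak and strong fields. In a strong field, Eq. (IV.3) gives the thermal pressure with relative error of order $\alpha(T^2+M^2)^2/b^2$, up to logarithms, for every $M/T$.

We have not computed the three-loop term of order $\alpha^2$ at general field, nor its subleading $\alpha^2T^4$ part in a strong field. We also make no prediction for the chiral critical temperature, which lies below the range of (IV.3). The shift of that temperature reported in [6] rests on the dilogarithmic term and needs to be reconsidered.

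## APPENDIX A: THE TWO-LOOP SUM IN A WEAK MAGNETIC FIELD

The $b^2$ term at finite $\mu$ is the subject of [10]. We derive it here so that (III.7) can be checked.

Expand (III.1) to order $b^2$ at $m=0$ and average over spatial directions. This gives $\frac12e^2Nb^2\,T^2\sum_{P_4,Q_4}(32J_2-8J_1)$, where

$$
J_1=\int_{p,q}\frac{P\cdot Q+2P_4Q_4}{3P^4Q^4K^2},\qquad J_2=\frac23\int_{p,q}\frac{P^2P_4Q_4-P_4^2\,P\cdot Q}{P^8Q^2K^2}.
\tag{A.1}
$$

Take $\mu$ imaginary and use units $2\pi T=1$. Then $P_4,Q_4\in\mathbb Z+r$, with $(r-\frac12)^2=-\mu^2/4\pi^2T^2$. Write $\omega=|P_4|$, $\omega'=|Q_4|$, $\nu=|K_4|$ and $\Omega=\omega+\omega'+\nu$.

Define $I_{ijl}=16\pi^2\int_{p,q}P^{-2i}Q^{-2j}K^{-2l}$. Derivatives of the three-dimensional sunset integral $I_{111}={\rm const}-\ln\Omega$, and products of tadpoles, give

$$
I_{211}=\frac1{2\omega\Omega},\quad I_{221}=\frac1{4\omega\omega'\Omega^2},\quad I_{311}=\frac{\Omega+\omega}{8\omega^3\Omega^2},\quad I_{220}=\frac1{4\omega\omega'},\quad I_{410}-I_{401}=\frac{\nu-\omega'}{16\omega^5}.
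$$

Using $2P\cdot Q=P^2+Q^2-K^2$, we find

$$
F\equiv16\pi^2(32J_2-8J_1)=
\begin{cases}
\dfrac2{3\nu^2}-\dfrac2{3\omega^2},&P_4Q_4<0,\\[2mm]
\dfrac2{3\omega^2}-\dfrac1{\omega'^2},&P_4Q_4>0,\ \omega'\ge\omega,\\[2mm]
\dfrac{2\omega'}{3\omega^3}-\dfrac1{\omega^2},&P_4Q_4>0,\ \omega'\le\omega.
\end{cases}
\tag{A.2}
$$

The constants $\pm2/3\omega^2$ make the $Q_4$ sum conditionally convergent, so the regulator must be followed. Combine $Q^2$ and $K^2$ in $J_2$ with a Feynman parameter $x$. The numerator becomes $\mathbf p^2P_4(Q_4-xP_4)$, and for every $\delta$ the summand is odd in $Q_4-xP_4$. We therefore subtract

$$
F_0=\frac2{3\omega^2}\int_0^1dx\;{\rm sgn}\big[P_4(Q_4-xP_4)\big]
$$

and sum it with a smooth cutoff that is even in $Q_4-xP_4$.

With such a cutoff, $\sum_{k\in\mathbb Z}{\rm sgn}(v-k)=1-2\{v\}$, where $\{v\}$ is the fractional part. Averaging over $x$ gives $\sum_{Q_4}F_0=2r(1-r)/3\omega^3$.

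The remainder $F-F_0$ is absolutely summable. In the three cases of (A.2) it equals $2/3\nu^2$, $-1/\omega'^2$ and $-1/3\omega^2-2\omega'/3\omega^3$. For $P_4=\omega=n+r$ with $n\ge0$, we obtain

$$
\sum_{Q_4}F=\frac23\psi'(n+1)-\psi'(\omega+1)-\frac2{3\omega}-\frac{2-r}{3\omega^2}+\frac{r(1-r)}{3\omega^3}.
\tag{A.3}
$$

Negative $P_4$ corresponds to $r\to1-r$.

The sum over $n<n_{\max}$ telescopes, because $\psi'(v)$ is the forward difference of $(v-1)\psi'(v)+\psi(v)$. The $b^2$ term of $\mathcal P_2$ is then $e^2Nb^2W/128\pi^4$, with

$$
\begin{aligned}
W&=-2\ln n_{\max}-\tfrac23+\tfrac43\gamma+h(r)+h(1-r),\\
h(r)&=\tfrac53\psi(r)+\tfrac23(2r-1)\psi'(r)-\tfrac16r(1-r)\psi''(r).
\end{aligned}
\tag{A.4}
$$

The divergence is independent of $\mu$ and is absorbed by charge renormalization. The coefficient of $(r-\frac12)^2$ in $W$ is

$$
\tfrac{14}3\psi''(\tfrac12)-\tfrac1{24}\psi''''(\tfrac12)=31\zeta(5)-\tfrac{196}3\zeta(3),
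$$

which gives (III.7).

As a check, we evaluate the constant in dimensional regularization. Only $J_1$ contributes to the tail $-1/\omega$ of (A.3). This tail acquires three factors:

- $1+\epsilon$ from the Dirac trace;
- $1+2\epsilon$ from the $Q$ integral;
- $(1-\epsilon/2-4\epsilon\ln2)(\bar\mu/\omega)^{4\epsilon}$ from the $p$ integral.

After minimal subtraction, $\ln n_{\max}\to\ln(\bar\mu/4\pi T)+\frac58$. At $\mu=0$ this gives

$$
4W=-8\ln\frac{\bar\mu e^\gamma}{4\pi T}-\frac13\big[23+80\ln2-14\zeta(3)\big].
$$

This is exactly the $C_FT_F$ term of the two-loop thermal gauge coupling of Laine and Schröder, Eq. (2.37) of [17].
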